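\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{mydef}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On commuting finite convolution and differential operators:
a short proof of the classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabovsky and Hovsepyan classified the finite convolution operators that
commute with a second order differential operator $L$, for kernels that are
analytic or have a simple pole at the origin. We give a short proof, which
treats both kinds of kernels at once and reads off the kernel from a single
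eigenvector in a finite-dimensional space. The proof also shows that their
list of operators $L$ must be enlarged for the kernel $1/\sinh(\lambda z/2)$.
We establish the theorem with the completed list.
\end{abstract}

\tableofcontents

\section{Introduction}

Eigenvalues and eigenfunctions of a finite convolution operator
\begin{equation} \label{K}
(Ku)(x) = \int_{-1}^1 k(x-y)\, u(y)\, \mathrm{d}y
\end{equation}
become much more accessible when there is a differential operator $L$ with
\begin{equation} \label{C}
KL = LK. \tag{C}
\end{equation}
This observation underlies the work of Slepian and Pollak \cite{SP} on the
kernel $\sin(az)/z$, Widom's eigenvalue asymptotics \cite{W}, and Katsevich's
analysis of the truncated Hilbert transform \cite{Ka}. Morrison \cite{M} (see
also \cite{G}) found the real even kernels for which \eqref{C} holds with a
symmetric second order $L$. Grabovsky and Hovsepyan \cite[Theorem 1]{GH}
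removed the symmetry assumptions and allowed a simple pole at the origin.

Their proof, the only one known to us, treats regular and singular kernels
separately. In each case a Taylor expansion yields differential equations for
the coefficients of $L$. In the singular case these have order up to six and
leave seven possible forms of the leading coefficient. Three lemmas and an
appendix reduce the number of forms to two, and one of these is then examined
degree by degree.

In this paper we avoid deriving those equations. If the boundary conditions
are set aside, the operators $L$ compatible with a given $k$ form a
finite-dimensional space, on which differentiation of the coefficients acts.
An eigenvector of this action gives the formula for $k$. The complex poles of
$k$ then show what the other eigenvalues can be, and the list of operators $L$
follows.

The list we obtain is slightly longer than the one in \cite{GH}. The formula
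for $k$ given there is correct, and so are all the listed pairs, but the kernel
$1/\sinh(\lambda z/2)$ admits two more linearly independent operators
(Remark~\ref{REM missing}). We also make one nondegeneracy hypothesis precise
(Remark~\ref{REM flat}).

Several ingredients are borrowed. Relation \eqref{R1}, the normalizations of
Remark~\ref{REM multiplier}, and the idea of multiplying $k$ by
$\sinh(\lambda z/2)$ to get an equation with constant coefficients are taken
from \cite{GH}. So is the comparison of Taylor coefficients, which we need only
for the kernels $1/z+\gamma$. The principle that finite-dimensional translation
invariant spaces consist of exponential polynomials is classical \cite{AK},
and is the usual tool for functional equations of Levi-Civita type. The Weyl
symbol is also standard. The proof itself uses only linear algebra and
elementary facts about analytic functions.

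\section{Preliminaries}

Let $I$ be a compact interval containing $[-1,1]$. Only $I=[-1,1]$ matters for
\eqref{C}, but the coefficients in \cite{GH} are defined on $[-2,2]$, and we
wish to cover both settings. Consider operators
\begin{equation} \label{L}
Lu = au''+bu'+cu, \qquad a(\pm1)=0, \quad b(\pm1)=a'(\pm1),
\end{equation}
with complex-valued $a,b,c\in C^\infty(I)$. Integration by parts turns
\eqref{C} into
\begin{equation} \label{R1}
\begin{split}
[a(x)-a(y)]\,k''(z) &+ [2a'(y)+b(x)-b(y)]\,k'(z) \\
&+ [c(x)-c(y)+b'(y)-a''(y)]\,k(z) = 0, \qquad z=x-y .
\end{split} \tag{R1}
\end{equation}
As in \cite{GH}, this relation is the hypothesis of the theorem. We impose it
for $x,y\in I$ with $0<|z|\le2$.

It is convenient to describe $L$ by its Weyl symbol
\[
S(y,\xi)=A(y)\xi^2+B(y)\xi+C(y),
\]
whose coefficients are defined by
\begin{equation} \label{symbol}
a=A, \qquad b=A'+B, \qquad c=\tfrac14A''+\tfrac12B'+C .
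\end{equation}
The boundary conditions in \eqref{L} then say that
\begin{equation} \label{BC}
A(\pm1)=B(\pm1)=0 .
\end{equation}
Take $t=(x+y)/2$ and $z$ as independent variables, and write
\[
\partial=\frac{\partial}{\partial z}, \qquad
\Delta f=f(x)-f(y)=f\left(t+\tfrac z2\right)-f\left(t-\tfrac z2\right).
\]
We have $\partial\Delta f=\frac12[f'(x)+f'(y)]$ and
$\partial^2\Delta f=\frac14\Delta(f'')$. Hence the three brackets in \eqref{R1}
are $\Delta A$, \ $2\partial\Delta A+\Delta B$ and
$\partial^2\Delta A+\partial\Delta B+\Delta C$. By the Leibniz rule,
\eqref{R1} is the same as
\begin{equation} \label{R}
\partial^2(k\,\Delta A)+\partial(k\,\Delta B)+k\,\Delta C=0 . \tag{R2}
\end{equation}

Symbols that do not depend on $y$ will be called \emph{constant}; they always
satisfy \eqref{R}. The letter $P$, with or without a subscript, denotes a
polynomial in $\xi$ of degree at most two. Set
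\[
s_\lambda(z)=\tfrac2\lambda\sinh\left(\tfrac\lambda2z\right), \qquad s_0(z)=z .
\]
If $f'(y)=e^{\lambda y}$, then $\Delta f=e^{\lambda t}s_\lambda(z)$. For such
$f$, therefore,
\begin{equation} \label{mode}
f(y)P(\xi) \text{ satisfies \eqref{R}}
\quad\Longleftrightarrow\quad P(\partial)(s_\lambda k)=0 .
\end{equation}

\section{Main Results}

\begin{mydef}[\cite{GH}]
The \emph{trivial} kernels are the finite linear combinations of exponentials
and the products of one exponential with a polynomial.
\end{mydef}

\begin{remark} \label{REM multiplier}
Conditions \eqref{BC} and \eqref{R} are preserved if $k$ is replaced by
$e^{\tau z}k$ and $S(y,\xi)$ by $S(y,\xi-\tau)$, that is, $L$ by
$e^{\tau y}Le^{-\tau y}$. They are also preserved if $k$ or $L$ is multiplied by
a nonzero constant, or a constant is added to $c$. We refer to these operations
as \emph{normalizations}.
\end{remark}

\noindent All parameters below are complex, except for the integer $m$. At
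$\lambda=0$ or $\mu=0$ the formulas are understood as limits.

\begin{thm} \label{THM}
Let $L$ be as in \eqref{L} and not a multiple of the identity. Let $k$ be
smooth on $[-2,2]\setminus\{0\}$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $k$ is analytic at $0$, is nontrivial, and does not reduce to
$\const\cdot e^{\tau z}$ (in particular, to zero) near $0$;
\item[(ii)] $k$ has a simple pole at $0$.
\end{enumerate}
Then \eqref{R1} holds if and only if, up to normalizations,
\begin{equation} \label{k general}
k(z)=\frac{\lambda}{\sinh\left(\frac\lambda2z\right)}
\left(\alpha_1\frac{\sinh\mu z}{\mu}+\alpha_2\cosh\mu z\right)
\end{equation}
and either
\begin{equation} \label{L general}
a=\frac{\cosh\lambda y-\cosh\lambda}{\lambda^2}, \qquad b=a', \qquad
c=\left(\tfrac{\lambda^2}{4}-\mu^2\right)a,
\end{equation}
or the pair $(k,L)$ belongs to one of four special families.
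\begin{enumerate}
\item $k(z)=\cos\left(\frac{(2m+1)\pi}{4}z\right)\big/\sin\left(\frac\pi2z\right)$,
and
\[
a=\alpha(e^{\pi iy}+1)+\beta(e^{-\pi iy}+1), \qquad b=a', \qquad
c=\tfrac{\pi^2}{4}\left[\tfrac{(2m+1)^2}{4}-1\right]a .
\]

\item $k(z)=1/\sinh\left(\frac\lambda2z\right)$ with $\lambda\ne0$, and
\[
a=a_0\,p, \qquad b=a'+\beta a_0, \qquad
c=\tfrac16a''+\tfrac{\lambda^2}{12}a+\tfrac\beta2a_0' ,
\]
where $a_0=\cosh\lambda y-\cosh\lambda$ and
$p\in\Span\{1,e^{\lambda y},e^{-\lambda y}\}$.

\item $k(z)=1/\beta+1/z$ with $\beta\ne0$, and
\[
a=(y^2-1)p, \qquad b=a'+\beta yp'-\beta p'', \qquad c=\beta p',
\]
where $p$ is a polynomial of degree at most two with $p'(0)=0$.

\item $k(z)=1/z$, and
\[
a=(y^2-1)p, \qquad b=a'+\beta(y^2-1), \qquad c=yp'+\beta y,
\]
where $p$ is any polynomial of degree at most two.
\end{enumerate}
\end{thm}

\noindent The next two remarks compare this statement with
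\cite[Theorem 1]{GH}. They are not used in the proof.

\begin{remark} \label{REM missing}
In \cite{GH}, item 2 appears only with constant $p$. To see that more is
needed, take $k(z)=1/\sinh z$ and
\[
a=\sinh4y-2\cosh2\,\sinh2y, \qquad b=a', \qquad
c=3\sinh4y-2\cosh2\,\sinh2y .
\]
Here $A(\pm1)=0$, $B=0$ and $C=-\sinh4y$, so that
\[
k\,\Delta A=4\cosh4t\,\cosh z-4\cosh2\,\cosh2t, \qquad
k\,\Delta C=-4\cosh4t\,\cosh z .
\]
Thus \eqref{R} holds. However, every leading coefficient listed in \cite{GH} is
a polynomial or lies in $\Span\{1,e^{\pm\lambda y}\}$ for a single $\lambda$,
and normalizations only rescale it. The omission comes from the assertion in
\cite[Section 5.2]{GH} that $k$ determines $\lambda$ up to sign, which fails
because $1/\sinh z=2\cosh z/\sinh2z$. The additional operators are hyperbolic
counterparts of those in item 4, which for $\beta=0$ go back to Katsevich
\cite{Ka}.
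\end{remark}

\begin{remark} \label{REM flat}
The wording of (i) in \cite{GH} admits nontrivial kernels that equal a nonzero
multiple of $e^{\tau z}$ near $0$, although the proof there discards them. They
are easily settled. Normalize so that $k=1$ near $0$. For small $z$, relation
\eqref{R1} reads $c(y+z)-c(y)+B'(y)=0$. With \eqref{BC} this gives $B=0$ and
$c=\const$, and \eqref{R1} becomes
\begin{equation} \label{flat}
k''\,\Delta a+2k'\,\partial\Delta a=0 .
\end{equation}

If $I=[-2,2]$, such kernels do not occur, so the two versions of (i) are
equivalent. Indeed, by \eqref{flat} the product $k'(\Delta a)^2$ is independent
of $z$, hence zero. Thus $a(y+z)=a(y)$ for $z$ in an interval where $k'\ne0$,
and differentiation gives $a'(y+z)=a'(y)=0$. The points $y$ and $y+z$ cover
$I$, so $a=0$ and $L$ is a multiple of the identity.

If $I=[-1,1]$, such kernels have to be excluded. In this case \eqref{flat}
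holds for every $a$ supported in $[-\frac12,\frac12]$ and every smooth $k$
equal to $1$ on $[-\frac32,\frac32]$.
\end{remark}

\section{Commutation, the kernel}

From now on $k$ and $L$ satisfy the hypotheses of Theorem~\ref{THM} and
relation \eqref{R1}; the converse is checked at the end of
Section~\ref{SEC L}. In both cases (i) and (ii), $k$ is nontrivial, $zk(z)$ is
analytic on some interval $(-\epsilon,\epsilon)$, and $k,k'$ are linearly
independent on $0<|z|<\epsilon$.

\subsection{The space of symbols}

Let $V$ be the vector space of all symbols with coefficients in $C^\infty(I)$
that satisfy \eqref{R}. The boundary conditions \eqref{BC} are \emph{not}
imposed on elements of $V$.

\begin{lemma} \label{LEM finite}
The space $V$ is invariant under $\partial_y$ and finite-dimensional.
\end{lemma}

\begin{proof}
Invariance follows by differentiating \eqref{R} in $t$. For the second claim
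put
\[
\kappa=(k'',k',k), \qquad F=(a,b,c), \qquad G=(a,\ b-2a',\ c-b'+a''),
\]
so that \eqref{R1} reads, with the bilinear dot product on $\CC^3$,
\begin{equation} \label{FG}
F(x)\cdot\kappa(x-y)=G(y)\cdot\kappa(x-y).
\end{equation}
Let $E\subset\CC^3$ be the span of the vectors $\kappa(z)$, $0<|z|<\epsilon$.
By analyticity, the values of $\kappa$ on any subinterval already span $E$. So
for each $x_0\in I$ there are points $y_j\in I$ with $0<|x_0-y_j|<\epsilon$ for
which the vectors $\kappa(x_0-y_j)$ form a basis of $E$. The same points work
for all $x$ near $x_0$. By compactness there is a finite set $Y\subset I$ such
that, for every $x\in I$, the span of the vectors $\kappa(x-y)$,
$y\in Y\setminus\{x\}$, contains $E$. Enlarging $Y$, we arrange the same for
the vectors $\kappa(y-x)$.

It suffices to show that the linear map $S\mapsto(F,G)|_Y$ is injective on $V$.
Suppose $F=G=0$ on $Y$. Placing either variable of \eqref{FG} in $Y$, we see
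that $F(x)$ and $G(x)$ annihilate $E$ for every $x\in I$. So does their
difference, which means that
\[
2a'(x)\,k'(z)+[b'(x)-a''(x)]\,k(z)=0, \qquad 0<|z|<\epsilon .
\]
Since $k,k'$ are independent, $a'=0$. As $a$ vanishes on $Y$, we get $a=0$. Now
$F(x)\cdot\kappa(z)=0$ reads $b(x)k'(z)+c(x)k(z)=0$, whence $b=c=0$.
\end{proof}

\subsection{Finding $k$}

Call $\lambda\in\CC$ a \emph{frequency} of $k$ if $P(\partial)(s_\lambda k)=0$
for some $P\ne0$, and let $\Lambda$ be the set of frequencies. Note that
$\Lambda=-\Lambda$, and that normalizations do not change $\Lambda$.

\begin{lemma} \label{LEM forms}
The set $\Lambda$ is finite and nonempty. Every $S\in V$ has the form
\begin{equation} \label{exp poly}
S(y,\xi)=\sum_{\nu\in\Lambda\cup\{0\}}e^{\nu y}Q_\nu(y,\xi)
\end{equation}
with polynomials $Q_\nu$.
\end{lemma}

\begin{proof}
By \eqref{BC}, the symbol of $L$ is not constant, since $L$ is not a multiple
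of the identity. Hence $\partial_yV$ is a nonzero finite-dimensional space on
which $\partial_y$ acts. The eigenvectors are its nonzero elements of the form
$e^{\lambda y}P(\xi)$. As $V$ contains all constant symbols, \eqref{mode} shows
that $e^{\lambda y}P(\xi)\in\partial_yV$ exactly when
$P(\partial)(s_\lambda k)=0$. Thus $\Lambda$ is the spectrum of $\partial_y$ on
$\partial_yV$, which is finite and nonempty. Expanding $\partial_yS$ in
generalized eigenvectors and integrating gives \eqref{exp poly}.
\end{proof}

Take any $\lambda\in\Lambda$. The function $s_\lambda k$ is smooth on all of
$[-2,2]$, and it is annihilated by some $P(\partial)\ne0$. The polynomial $P$
divides $(\xi-\tau)^2-\mu^2$ for suitable $\tau,\mu$. Therefore
\begin{equation} \label{k and v}
s_\lambda(z)k(z)=2e^{\tau z}v(z), \qquad
v(z)=\alpha_1\frac{\sinh\mu z}{\mu}+\alpha_2\cosh\mu z .
\end{equation}
After the normalization $\tau=0$, this is \eqref{k general}.

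\section{Commutation, the differential operator} \label{SEC L}

By \eqref{k and v}, $k$ extends to a meromorphic function on $\CC$. Its poles
are simple, and none of them lies in $[-2,2]\setminus\{0\}$. By
\eqref{exp poly}, the symbols in $V$ are entire. Hence \eqref{R} holds for all
complex $t$ and $z$, as an identity between meromorphic functions.

\subsection{Reduction}

\begin{lemma} \label{LEM poles}
Let $\lambda\ne0$ be a frequency, write $k$ as in \eqref{k and v}, and put
$\omega=2\pi i/\lambda$.
\begin{enumerate}
\item[(a)] All poles of $k$ lie in $\omega\ZZ$, and at least one of any two
consecutive points of $\omega\ZZ$ is a pole.
\item[(b)] If neither $\omega$ nor $-\omega$ is a pole, then $\alpha_1=0$ and
$\mu=\frac{2m+1}{4}\lambda$ for some $m\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The poles of $k$ are the points of $\omega\ZZ$ at which $v\ne0$. Suppose that
$v$ vanishes at $n\omega$ and $(n+1)\omega$. Then $\mu\ne0$, the function $v$
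is a multiple of $\sinh\mu(z-n\omega)$, and $\mu\omega=\pi ij$ with $j\in\ZZ$.
So $k$ is a multiple of
$e^{\tau z}\sinh(\frac{j\lambda}{2}z)/\sinh(\frac\lambda2z)$, which is a finite
linear combination of exponentials. This contradicts nontriviality and
proves (a).

In (b), part (a) shows that $0$ is a pole, so $\alpha_2\ne0$. Both the even and
the odd part of $v$ vanish at $\omega$. The first gives $\cosh\mu\omega=0$,
which is the condition on $\mu$. The second then gives $\alpha_1=0$.
\end{proof}

\begin{lemma} \label{LEM reduction}
One of the following holds, with $\lambda\ne0$:
\[
\text{I. } \Lambda=\{\pm\lambda\}, \qquad
\text{II. } \Lambda=\{\pm\lambda,\pm2\lambda\}, \qquad
\text{III. } \Lambda=\{0\}.
\]
In cases I and II, the space $V$ is spanned by the constant symbols and the
symbols $e^{\nu y}P(\xi)$ with $\nu\in\Lambda$ and $P(\partial)(s_\nu k)=0$.
\end{lemma}

\begin{proof}
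Suppose there is a nonzero frequency. By Lemma~\ref{LEM poles}(a), $k$ has a
nonzero pole. Then $zk(z)$ is not entire, so $0\notin\Lambda$. Let $w$ be a
nonzero pole of least modulus. For every $\nu\in\Lambda$,
Lemma~\ref{LEM poles}(a) gives $\nu w\in\{\pm2\pi i,\pm4\pi i\}$. So we are in
case I or II.

Let $S\in V$, fix $t$, and consider \eqref{R} near $z=w$. If $\Delta A$ did not
vanish at $z=w$, the first term would have a pole of order three, which the
other terms cannot cancel. So $\Delta A$ vanishes there and the first term is
regular. The same reasoning now applies to $\Delta B$, and then to $\Delta C$.
Since $t$ is arbitrary, $S$ has period $w$ in $y$. In \eqref{exp poly} we have
$e^{\nu w}=1$ for every $\nu$, so each polynomial $Q_\nu$ is periodic in $y$.
Hence $Q_\nu=P_\nu(\xi)$. Relation \eqref{R} now reads
$\sum_{\nu\in\Lambda}\nu e^{\nu t}P_\nu(\partial)(s_\nu k)=0$, and this holds
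exactly when every term vanishes.
\end{proof}

\subsection{Finding $L$}

In each case we describe $V$, impose \eqref{BC}, and recover $a,b,c$ from
\eqref{symbol}.

\subsubsection{Case I}

Normalize $\tau=0$ in \eqref{k and v}. The function $s_\lambda k$ is not a
multiple of an exponential, for otherwise
$s_{2\lambda}k=\cosh(\frac\lambda2z)\,s_\lambda k$ would make $2\lambda$ a
frequency. So the only $P$ that annihilate it are the multiples of
$\xi^2-\mu^2$. By Lemma~\ref{LEM reduction},
\[
A=d_0+d_1\cosh\lambda y+d_2\sinh\lambda y, \qquad B=\const, \qquad
C=-\mu^2A+\const .
\]
Conditions \eqref{BC} say that $B=0$, $d_0=-d_1\cosh\lambda$ and
$d_2\sinh\lambda=0$. In particular, $b=a'$ and
$c=(\frac{\lambda^2}{4}-\mu^2)a+\const$. If $\sinh\lambda\ne0$, then $d_2=0$
and we obtain \eqref{L general}.

If $\sinh\lambda=0$, we may take $\lambda=\pi in$ with an integer $n\ge1$, so
that $\omega=2/n$. As $k$ has no poles in $[-2,2]\setminus\{0\}$,
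Lemma~\ref{LEM poles}(a) forces $n=1$. Then Lemma~\ref{LEM poles}(b) gives
$\alpha_1=0$ and $\mu=\frac{2m+1}{4}\pi i$. This is item 1.

\subsubsection{Case II}

Since $\lambda$ is a frequency, $\pm\pi i/\lambda$ are not poles of $k$. So
Lemma~\ref{LEM poles}(b) applies to the frequency $2\lambda$, and after
normalization
\[
k(z)=\frac{\cosh\left(\frac{2m+1}{2}\lambda z\right)}{s_{2\lambda}(z)}, \qquad
s_\lambda(z)k(z)=
\frac{\cosh\left(\frac{2m+1}{2}\lambda z\right)}{\cosh\left(\frac\lambda2z\right)} .
\]
The last quotient is an alternating sum of $|2m+1|$ distinct exponentials. It
is annihilated by some $P(\partial)\ne0$, so $|2m+1|=1$. Thus $s_\lambda k=1$
and $s_{2\lambda}k=\cosh(\frac\lambda2z)$. By Lemma~\ref{LEM reduction}, $V$ is
spanned by the constant symbols and
\begin{equation} \label{six}
e^{\pm\lambda y}\xi, \qquad e^{\pm\lambda y}\xi^2, \qquad
e^{\pm2\lambda y}\left(\xi^2-\tfrac{\lambda^2}{4}\right).
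\end{equation}
In other words, with $X=e^{\lambda y}$,
\[
A\in\Span\{1,X^{\pm1},X^{\pm2}\}, \qquad B\in\Span\{1,X^{\pm1}\}, \qquad
C=\tfrac1{12}(\lambda^2A-A'')+\const .
\]
Since $z=2$ is not a pole of $k$, we have $e^\lambda\ne e^{-\lambda}$.
Therefore \eqref{BC} says that the Laurent polynomials $A$ and $B$ are
divisible by $(X-e^\lambda)(X-e^{-\lambda})/(2X)=a_0$. So $A=a_0p$ with
$p\in\Span\{1,X^{\pm1}\}$, and $B=\beta a_0$. This is item 2.

\subsubsection{Case III}

By \eqref{exp poly}, all symbols in $V$ are polynomials. Put $u=zk$. If $u$ is
a multiple of an exponential, normalize it to $u=1$ and take $\mu=0$. Otherwise
normalize $\tau=0$ in \eqref{k and v}. In either case $u''=\mu^2u$.

\medskip
\noindent\textbf{Case III.1.} Let $\mu\ne0$. Then only the multiples of
$\xi^2-\mu^2$ annihilate $u$. For a symbol $S=\sum_{j=0}^3y^jP_j(\xi)$,
relation \eqref{R} reads
\[
3t^2P_3(\partial)u+2tP_2(\partial)u+P_1(\partial)u
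+\tfrac14P_3(\partial)(z^2u)=0 .
\]
Hence $P_3$ and $P_2$ are multiples of $\xi^2-\mu^2$. Apply $\partial^2-\mu^2$
to the two remaining terms. Since
$(\partial^2-\mu^2)^2(z^2u)=8\mu^2u\ne0$, we get $P_3=0$, and then $P_1$ is a
multiple of $\xi^2-\mu^2$ as well.

Thus $V$ has no element of degree three in $y$. Being invariant under
$\partial_y$, it has none of higher degree. Consequently $\deg A\le2$,
$B=\const$ and $C=-\mu^2A+\const$. With \eqref{BC}, this is \eqref{L general}
for $\lambda=0$.

\medskip
\noindent\textbf{Case III.2.} Let $\mu=0$. As $k$ is not constant, we may scale
it to $k=1/z+\gamma$. For a polynomial $f$,
\[
k\,\Delta f=(1+\gamma z)
\left(f'(t)+\tfrac{z^2}{24}f'''(t)+\tfrac{z^4}{1920}f^{(5)}(t)+\cdots\right).
\]
So the coefficients of $1$, $z$ and $z^2$ in \eqref{R} give
\[
\tfrac1{12}A'''+\gamma B'+C'=0, \quad
\tfrac\gamma4A'''+\tfrac1{12}B'''+\gamma C'=0, \quad
\tfrac1{160}A^{(5)}+\tfrac\gamma8B'''+\tfrac1{24}C'''=0 .
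\]
Eliminating $C$ by means of the first equation, we find
\[
B'''=2\gamma(6\gamma B'-A'''), \qquad A^{(5)}=-30\gamma B''' .
\]
It follows that $B'''=0$. This is immediate if $\gamma=0$. Otherwise the two
equations give $B^{(5)}=72\gamma^2B'''$, and we compare degrees. Therefore
\begin{equation} \label{rational}
\deg A\le4, \quad \deg B\le2, \quad \gamma(A'''-6\gamma B')=0, \quad
C'=-\tfrac1{12}A'''-\gamma B' .
\end{equation}
These conditions are also sufficient for \eqref{R}. Indeed, they imply
$\deg C\le2$, so the left side of \eqref{R} has degree at most one in $z$, and
both of its coefficients vanish.

By \eqref{BC}, $A=(y^2-1)p$ with $p=p_2y^2+p_1y+p_0$, and $B=\sigma(y^2-1)$.
Then
\[
A'''=24p_2y+6p_1, \qquad c'=\tfrac16(A'''-6\gamma B')+\sigma .
\]
If $\gamma=0$, then $c'=(yp')'+\sigma$, and we have item 4 with $\beta=\sigma$.
If $\gamma=1/\beta\ne0$, the condition $A'''=6\gamma B'$ says that $p_1=0$ and
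$\sigma=2\beta p_2$. Then $B=\beta yp'-\beta p''$ and $c'=\beta p''$, which is
item 3.

\subsection{Sufficiency}

All the listed operators satisfy \eqref{BC}. In \eqref{L general} and in
item 1, the symbol is $a(y)(\xi^2-\mu^2)$ up to a constant, and $\Delta a$ is
the product of $s_\lambda(z)$ with a function of $t$. So \eqref{R} follows from
$(\partial^2-\mu^2)(s_\lambda k)=0$. In item 2, the symbol is a linear
combination of constant symbols and the symbols \eqref{six}, which satisfy
\eqref{R} by \eqref{mode}. In items 3 and 4, the symbol satisfies
\eqref{rational}. This completes the proof of Theorem~\ref{THM}. \qed

\end{document}
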